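\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\bdot}{{\textstyle \cdot}}
\newcommand{\mcal}[1]{\mathcal{#1}}
\newcommand{\mrm}[1]{\mathrm{#1}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\sA}{\underline{\mathbb{A}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bd}{\bar{\delta}}

\begin{document}

\title{The Action of Adeles on Cousin Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yekutieli proved that the \emph{residue complex}
$\mcal{K}^{\bdot}_X$ of a finite type scheme over a perfect field is a
right DG module over the \emph{Beilinson adeles}. We give a short
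proof, which uses only formal properties of adeles and the equation
$\delta^2 = 0$. The adeles with values in a torsion skyscraper sheaf
have an evident contracting homotopy $h$, and up to sign an adele of
degree $q$ acts through $h(\delta h)^q$. The proof applies to every
quasi-coherent Cousin complex on a noetherian scheme (Theorem
\ref{thmA}), and so answers a question of Yekutieli.

We check that on $\mcal{K}^{\bdot}_X$ this is Yekutieli's action by
residues. His de Rham version of the theorem (Theorem \ref{thmB})
follows from the naturality of $h$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $X$ be a noetherian scheme. Beilinson \cite{Be} attached to $X$ a
sheaf of differential graded algebras (DGAs), the \emph{adeles}
$\sA^{\bdot}_{\mrm{red}}(\mcal{O}_X)$, assembled from completions of
$\mcal{O}_X$ along chains of points. When $X$ is of finite type over a
field $\Bbbk$, duality theory \cite{RD} supplies the \emph{residue
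complex} $\mcal{K}^{\bdot}_X$. Its term $\mcal{K}^{-q}_X$ is the direct
sum, over the points $x$ of dimension $q$, of injective hulls
$\mcal{K}_X(x)$ of the residue fields.

The main theorem of Yekutieli's paper \cite{Ye4} (Theorems 0.1 and 1.14
there) says that for perfect $\Bbbk$ the adeles act on the residue
complex, making it a right DG module. His proof works one chain at a
time. The local products are defined by traces of Beilinson completion
algebras (BCAs), and associativity comes from base change for these
traces. An approximation lemma shows that almost all the local products
vanish. The Leibniz rule is then split into three cases, the last of
which takes repeated approximation and the Parshin--Lomadze residue
theorem. In \cite[Question 1.20]{Ye4} he asks whether the adeles act on
every quasi-coherent Cousin complex. We know of no other proof of the
theorem, and of no earlier answer to the question.

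Call an $\mcal{O}_X$-module \emph{concentrated at $x$} if it is the
skyscraper sheaf at $x$ of an $\mcal{O}_{X,x}$-module in which each
element is killed by a power of the maximal ideal $\m_x$. Such a sheaf
is quasi-coherent, and is constant on $\overline{\{x\}}$. Our main
result is the following.

\begin{thm} \label{thmA}
Let $X$ be a noetherian scheme and $(\mcal{L}^{\bdot}, \delta)$ a
complex of $\mcal{O}_X$-modules with decompositions
$\mcal{L}^n = \bigoplus_{x \in X} \mcal{L}^n(x)$, where $\mcal{L}^n(x)$
is concentrated at $x$. Then the $\mcal{O}_X$-module structure of
$\mcal{L}^{\bdot}$ extends to a structure of right DG
$\sA^{\bdot}_{\mrm{red}}(\mcal{O}_X)$-module.
\end{thm}

Every quasi-coherent Cousin complex has this form. In particular
$\mcal{K}^{\bdot}_X$ does, over any field. So Theorem \ref{thmA}
contains Yekutieli's theorem and gives a positive answer to his
question.

The idea is that a sheaf concentrated at $x$ is unchanged by Beilinson
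completion at $x$. Deleting $x$ from the front of a chain therefore
defines an operator $h$ on adeles with values in that sheaf. For an
adele $a$ of degree $q$ we put
\[ \phi \cdot a := \pm\, h (\delta h)^q (\phi \otimes a) . \]
The formula treats the whole adele at once, so there is no infinite sum
to control. The module axioms follow from two identities for $h$ and
from $\delta^2 = 0$. This is carried out in Section 1, where the result
is stated with its signs as Theorem \ref{thm:main}. BCAs appear only
afterwards, in Corollary \ref{cor:res}, to show that our action on
$\mcal{K}^{\bdot}_X$ is the one in \cite{Ye4}.

Section 2 deals with the de Rham--residue complex
$\mcal{F}^{\bdot}_X = \mcal{H}om_{\mcal{O}_X}
(\Omega^{\bdot}_{X/\Bbbk}, \mcal{K}^{\bdot}_X)$ of \cite{Ye3} and the DGA
$\mcal{A}^{\bdot}_X = \sA^{\bdot}_{\mrm{red}}(\Omega^{\bdot}_{X/\Bbbk})$
of \cite{HY1}. Since $h$ commutes with differential operators, we also
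get a short proof of \cite[Theorem 0.2]{Ye4}:

\begin{thm}[Yekutieli] \label{thmB}
If $X$ is of finite type over a perfect field $\Bbbk$, then the action
of $\Omega^{\bdot}_{X/\Bbbk}$ on $\mcal{F}^{\bdot}_X$ extends to a
structure of right DG $\mcal{A}^{\bdot}_X$-module.
\end{thm}

The devices we use are old. The operator $h$ is the usual contraction of
a simplicial cone. Expressions of the form $h(\delta h)^q$ come from the
homological perturbation lemma (see \cite{Cr}) and the \v{C}ech--de Rham
collating formula \cite[\S 9]{BT}, although neither result is needed
below. An explicit map from adeles of differential forms to the residue
complex was given by H\"ubl and Yekutieli \cite{HY1}. Gorchinskiy
\cite[\S 2.2]{Go}, working with uncompleted adeles of abelian sheaves,
maps adeles to the Cousin complex by removing the initial points of a
chain one at a time, which is close in spirit to our formula. In the
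same paper the Gersten complex is made into a right DG module over the
$K$-theoretic adeles.

\section{The Action and its Local Formula}

We start by listing the facts about adeles that will be used. They
belong to the basic construction; see \cite{Be}, \cite{Hr},
\cite[Chapter 3]{Ye1}, or the summary in \cite[\S 2]{HY2}.

Let $X$ be a noetherian scheme. All our chains are reduced: a
\emph{chain} of length $q$ is a sequence $\xi = (x_0, \ldots, x_q)$ of
distinct points, each a specialization of the one before. We write
$\partial_i \xi$ for $\xi$ with $x_i$ deleted, and
$x \vee \xi := (x, x_0, \ldots, x_q)$. For each set $T$ of chains of
length $q$ there is an additive functor $\A(T,-)$ on quasi-coherent
sheaves. It commutes with direct limits, hence with direct sums, and for
coherent $\mcal{N}$ it is defined by
\begin{equation} \label{eq:def}
\A(T, \mcal{N}) =
\begin{cases}
\prod_{(x) \in T} \varprojlim_j \mcal{N}_x / \m_x^j \mcal{N}_x
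 & (q = 0), \\[1ex]
\prod_{x \in X} \varprojlim_j
\A \bigl( \{ \eta \mid x \vee \eta \in T \},\,
\mcal{N}_x / \m_x^j \mcal{N}_x \bigr) & (q > 0).
\end{cases}
\end{equation}
In the second line $\mcal{N}_x / \m_x^j \mcal{N}_x$ stands for the
corresponding sheaf concentrated at $x$. For quasi-coherent $\mcal{M}$
put $\mcal{M}_\xi := \A(\{\xi\}, \mcal{M})$. The sections of the sheaf
$\sA^q(\mcal{M}) = \sA^q_{\mrm{red}}(\mcal{M})$ over an open set $U$ are
obtained by taking for $T$ all chains of length $q$ in $U$. We also put
$\sA^{-1}(\mcal{M}) := \mcal{M}$ and, when working over $U$,
$\mcal{M}_{\emptyset} := \Gamma(U, \mcal{M})$. The following structures
are natural in $\mcal{M}$.

\begin{itemize}
\item[(A1)] An adele $u \in \A(T, \mcal{M})$ is determined by its
components $u_\xi \in \mcal{M}_\xi$, $\xi \in T$. It can be restricted
to a subset of $T$, or extended by zero to a larger set. In particular
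each $u_\xi$ is itself an adele.

\item[(A2)] For subchains $\eta \subset \xi$ there are transitive maps
$\mcal{M}_\eta \to \mcal{M}_\xi$, compatible with multiplication, which
we usually leave out of the notation. They define the cofaces
$(\partial^i u)_\xi = u_{\partial_i \xi}$ on adeles, and the coboundary
$\partial = \sum (-1)^i \partial^i :
\sA^{q-1}(\mcal{M}) \to \sA^{q}(\mcal{M})$ for $q \geq 0$. In terms of
(\ref{eq:def}), $\partial^0$ is induced by the maps
$\mcal{N} \to \mcal{N}_x / \m_x^j \mcal{N}_x$.

\item[(A3)] For $q \geq 0$ one has
$\sA^q(\mcal{M}) = \mcal{M} \otimes_{\mcal{O}_X} \sA^q(\mcal{O}_X)$, and
likewise for a single chain. The product of $u \in \sA^q(\mcal{M})$ and
$b \in \sA^r(\mcal{O}_X)$ is the adele with components
\[ (u \cdot b)_{(x_0, \ldots, x_{q+r})} =
u_{(x_0, \ldots, x_q)}\, b_{(x_q, \ldots, x_{q+r})} . \]
For $\mcal{M} = \mcal{O}_X$ this is the multiplication of the DGA
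$\sA^{\bdot}_{\mrm{red}}(\mcal{O}_X) =
\bigoplus_{q \geq 0} \sA^q(\mcal{O}_X)$.
One has $(\phi \otimes a) \cdot b = \phi \otimes (a \cdot b)$ and
$\partial(\phi \otimes a) = \phi \otimes \partial a$.
\end{itemize}

\begin{lem} \label{lem:delete}
Suppose $\mcal{M}$ is concentrated at $x$. Then
$\mcal{M}_{(x)} = \mcal{M}_x$, and $\mcal{M}_\xi = 0$ unless $\xi$ lies
in $\overline{\{x\}}$. For any set $T$ of chains of length $q \geq 0$ in
$\overline{\{x\}} \setminus \{x\}$, the map
\[ \partial^0 : \A(T, \mcal{M}) \to \A(x \vee T, \mcal{M}) \]
is bijective.
\end{lem}

\begin{proof}
Let $\mcal{N} \subset \mcal{M}$ be a coherent subsheaf. It is supported
in $\overline{\{x\}}$, and $\m_x^j \mcal{N}_x = 0$ for large $j$. So
(\ref{eq:def}) gives the first two assertions for $\mcal{N}$, as well as
$\A(x \vee T, \mcal{N}) = \A(T, \mcal{N}_x)$. Under this equality
$\partial^0$ is induced by $\mcal{N} \to \mcal{N}_x$. Now take the direct
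limit over $\mcal{N}$, in which $\mcal{N} \to \mcal{N}_x$ becomes the
identity of $\mcal{M}$.
\end{proof}

For such $\mcal{M}$ and $q \geq 0$ define a map of sheaves
$h : \sA^q(\mcal{M}) \to \sA^{q-1}(\mcal{M})$ as follows: restrict to
the chains that begin with $x$, apply the inverse of $\partial^0$, and
extend by zero. In components,
\[ (hu)_\eta =
\begin{cases}
u_{x \vee \eta} \in \mcal{M}_{x \vee \eta} \cong \mcal{M}_\eta
& \text{if $x \vee \eta$ is a chain,} \\
0 & \text{otherwise.}
\end{cases} \]
For $q = 0$ this reads $hu = u_{(x)} \in \mcal{M}_x = \Gamma(U,\mcal{M})$
if $x \in U$. Over an open set not containing $x$ all these groups are
zero. Since $\sA^q$ commutes with direct sums, $h$ is also defined,
summand by summand, for a sheaf $\mcal{L} = \bigoplus_x \mcal{L}(x)$ with
$\mcal{L}(x)$ concentrated at $x$.

\begin{lem} \label{lem:h}
Let $\mcal{L}$ be such a direct sum.
\begin{enumerate}
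\item[\textup{(1)}] $h \partial = 1$ on $\mcal{L}$, and
$h \partial + \partial h = 1$ on $\sA^q(\mcal{L})$ for $q \geq 0$.
\item[\textup{(2)}] For local sections $u \in \sA^q(\mcal{L})$ and
$b \in \sA^r(\mcal{O}_X)$,
\[ h(u \cdot b) =
\begin{cases}
h(u) \cdot b & \text{if } q \geq 1, \\
h(h(u) \otimes b) & \text{if } q = 0 .
\end{cases} \]
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $\mcal{L}$ is concentrated at $x$, and compare components
at a chain $\eta$ in $\overline{\{x\}}$. Either $\eta$ begins with $x$,
or $x \vee \eta$ is a chain. In the latter case we compute in
$\mcal{L}_{x \vee \eta} \cong \mcal{L}_\eta$.

\medskip \noindent
(1) The first identity is clear. If $x \vee \eta$ is a chain then
\[ (h \partial u)_\eta = (\partial u)_{x \vee \eta}
= u_\eta - \sum_i (-1)^i u_{x \vee \partial_i \eta}
= u_\eta - (\partial h u)_\eta . \]
If $\eta$ begins with $x$ then so does $\partial_i \eta$ for $i \geq 1$.
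Hence $(h \partial u)_\eta = 0$ and
$(\partial h u)_\eta = (hu)_{\partial_0 \eta} = u_\eta$.

\medskip \noindent
(2) Let $q \geq 1$ and $\eta = (y_1, \ldots, y_{q+r})$. Both sides have
component $0$ if $y_1 = x$, and
$u_{(x, y_1, \ldots, y_q)}\, b_{(y_q, \ldots, y_{q+r})}$ otherwise. For
$q = 0$, the adeles $u \cdot b$ and $h(u) \otimes b$ have the same
component $u_{(x)} b_\xi$ at each chain $\xi$ beginning with $x$, and $h$
depends only on these components.
\end{proof}

Now let $(\mcal{L}^{\bdot}, \delta)$ be as in Theorem \ref{thmA}. Write
$\mcal{L} := \bigoplus_n \mcal{L}^n$, and let $\bd := (-1)^{n+1} \delta$
on $\mcal{L}^n$. Being $\mcal{O}_X$-linear, $\bd$ acts on every
$\sA^q(\mcal{L})$. There it has square zero, and it commutes with
$\partial$ and with right multiplication by adeles. For $q \geq 0$ define
\[ s := \bd h : \sA^q(\mcal{L}) \to \sA^{q-1}(\mcal{L}), \qquad
\rho := h s^q : \sA^q(\mcal{L}) \to \mcal{L} . \]

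\begin{thm} \label{thm:main}
The product $\phi \cdot a := \rho(\phi \otimes a)$ makes
$\mcal{L}^{\bdot}$ a right DG
$\sA^{\bdot}_{\mrm{red}}(\mcal{O}_X)$-module, extending its
$\mcal{O}_X$-module structure.
\end{thm}

\begin{proof}
Take local sections $\phi \in \mcal{L}^n$, $a \in \sA^q(\mcal{O}_X)$ and
$b \in \sA^r(\mcal{O}_X)$. The product is biadditive, and
$\phi \cdot a \in \mcal{L}^{n+q}$. For $f \in \mcal{O}_X$ we have
$\phi \cdot f = h \partial (f \phi) = f \phi$.

For associativity put $v := s^q(\phi \otimes a) \in \sA^0(\mcal{L})$, so
that $\phi \cdot a = h(v)$. Use the first case of Lemma \ref{lem:h}(2)
$q$ times, and then the second case, noting that $h s^r = (h \bd)^r h$:
\[ \phi \cdot (a \cdot b)
= h s^r s^q \bigl( (\phi \otimes a) \cdot b \bigr)
= h s^r (v \cdot b)
= h s^r (h(v) \otimes b)
= (\phi \cdot a) \cdot b . \]

For the Leibniz rule, Lemma \ref{lem:h}(1) gives
$s \partial = \bd - \partial s$ in degrees $\geq 0$. Moreover
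$\bd s = 0$, so $s$ and $\partial$ anticommute on the image of $s$ in
these degrees. Thus on $\sA^q(\mcal{L})$
\[ s^{q+1} \partial = s^q \bd - s^q \partial s
= s^q \bd - (-1)^q \partial s^{q+1} . \]
Apply $h$. The map $s^{q+1} = \bd \rho$ in the last term takes values in
$\mcal{L}$, where $h \partial = 1$, and we get
$\rho \partial = \rho \bd - (-1)^q \bd \rho$. On $\phi \otimes a$ this
says
\[ \phi \cdot \partial a =
(-1)^{n+1} \delta(\phi) \cdot a + (-1)^n \delta(\phi \cdot a) , \]
that is,
$\delta(\phi \cdot a) =
\delta(\phi) \cdot a + (-1)^n \phi \cdot \partial a$.
\end{proof}

Theorem \ref{thmA} is now proved. The rest of this section recovers the
explicit description of the product given in \cite[Theorem 1.14]{Ye4}.

\begin{cor} \label{cor:sum}
For local sections $\phi = \sum_x \phi_x \in \mcal{L}$ and
$a = (a_\xi) \in \sA^q(\mcal{O}_X)$, only finitely many of the products
$\phi_x \cdot a_\xi$ are nonzero, and their sum is $\phi \cdot a$.
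\end{cor}

\begin{proof}
It is enough to show that $\rho(u) = \sum_\xi \rho(u_\xi)$, with finitely
many nonzero terms, for every $u \in \sA^q(\mcal{L})$. By additivity we
may take $u \in \sA^q(\mcal{L}(x))$. Then $h(u_\xi) = 0$ unless $\xi$
begins with $x$, which settles $q = 0$. For $q \geq 1$ the component of
$s(u)$ at $\eta$ is $s(u_{x \vee \eta})$ if $x \vee \eta$ is a chain, and
is zero otherwise. So the claim for $u$ is the claim for $s(u)$, and we
conclude by induction on $q$.
\end{proof}

For the remainder of the paper $X$ is of finite type over a perfect field
$\Bbbk$. To state Yekutieli's formula we need his model of
$\mcal{K}^{\bdot}_X$ from \cite[\S 2]{Ye3}. A chain $\xi$ is
\emph{saturated} if all its steps are immediate specializations. In that
case $\mcal{O}_{X,\xi}$ is a BCA, and has a dual module
$\mcal{K}(\mcal{O}_{X,\xi})$. An initial segment $\zeta$ and a final
segment $\eta$ of $\xi$ give maps
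\[ \mrm{q}_{\xi/\zeta} :
\mcal{K}(\mcal{O}_{X,\zeta}) \to \mcal{K}(\mcal{O}_{X,\xi}), \qquad
\Tr_{\xi/\eta} :
\mcal{K}(\mcal{O}_{X,\xi}) \to \mcal{K}(\mcal{O}_{X,\eta}) . \]
These are functorial, and are linear over $\mcal{O}_{X,\zeta}$ and
$\mcal{O}_{X,\eta}$ respectively
\cite[Proposition 7.2, Theorem 7.4]{Ye2}. If $\zeta$ ends at the point
$y$ where $\eta$ begins, then by \cite[Lemma 2.14]{Ye3} and
\cite[Theorem 7.4(ii)]{Ye2}
\begin{equation} \label{eq:bc}
\Tr_{\xi/\eta} \circ\, \mrm{q}_{\xi/\zeta} =
\mrm{q}_{\eta/(y)} \circ \Tr_{\zeta/(y)} .
\end{equation}
In this model $\mcal{K}_X(x) = \mcal{K}(\mcal{O}_{X,(x)})$. The component
$\delta_{(x,y)} : \mcal{K}_X(x) \to \mcal{K}_X(y)$ of $\bd$ is
$\Tr_{(x,y)/(y)} \circ\, \mrm{q}_{(x,y)/(x)}$ if $(x,y)$ is a saturated
chain, and is zero otherwise.

\begin{cor} \label{cor:res}
Let $\phi \in \mcal{K}_X(x)$ and $a \in \mcal{O}_{X,\xi}$. If
$\xi = (x, \ldots, z)$ is a saturated chain beginning with $x$, then
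\[ \phi \cdot a =
\Tr_{\xi/(z)} \bigl( a \cdot \mrm{q}_{\xi/(x)}(\phi) \bigr) . \]
For all other $\xi$ the product is zero. Hence the action on
$\mcal{K}^{\bdot}_X$ coincides with that of \cite{Ye4}.
\end{cor}

\begin{proof}
If $\xi$ does not begin with $x$ then $h(\phi \otimes a) = 0$. If
$\xi = (x)$ then both sides equal $a \phi$. So let $\xi = x \vee \eta$
with $\eta = (y, \ldots, z)$, and argue by induction on the length. Both
sides are additive functions of $\phi \otimes a \in \mcal{K}_X(x)_\xi$,
and $\mcal{K}_X(x)_\xi = \mcal{K}_X(x)_\eta$ by Lemma \ref{lem:delete}.
We may therefore assume that $a$ is the image of some
$c \in \mcal{O}_{X,\eta}$. Then $h(\phi \otimes a) = \phi \otimes c$, so
\[ \phi \cdot a = \bd(\phi) \cdot c = \delta_{(x,y)}(\phi) \cdot c . \]
By induction this vanishes unless both $\zeta := (x,y)$ and $\eta$ are
saturated. If they are, induction and (\ref{eq:bc}) give
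\[ \begin{aligned}
\delta_{(x,y)}(\phi) \cdot c
& = \Tr_{\eta/(z)} \bigl( c \cdot
\mrm{q}_{\eta/(y)} \Tr_{\zeta/(y)} \mrm{q}_{\zeta/(x)} (\phi) \bigr) \\
& = \Tr_{\eta/(z)} \bigl( c \cdot
\Tr_{\xi/\eta} \mrm{q}_{\xi/(x)} (\phi) \bigr)
= \Tr_{\xi/(z)} \bigl( a \cdot \mrm{q}_{\xi/(x)}(\phi) \bigr) .
\end{aligned} \]
(This use of (\ref{eq:bc}) follows the proof of \cite[Lemma 1.10]{Ye4}.)
The action in \cite{Ye4} is by definition the sum of these local
products, so the last assertion follows from Corollary \ref{cor:sum}.
\end{proof}

\begin{exa}
Let $X$ be an integral nonsingular curve with generic point $x$, let
$\phi \in \mcal{K}^{-1}_X$ be a rational $1$-form, and let $a$ be an
adele of degree $1$. In $\phi \cdot a = h \bd h(\phi \otimes a)$, the
first $h$ to be applied reindexes the forms $a_{(x,y)} \phi$ by the
closed points $y$. Then $\bd$ takes their polar parts, and the second $h$
collects these into a section of
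$\mcal{K}^0_X = \bigoplus_y \mcal{K}_X(y)$.
\end{exa}

\section{de Rham Complexes}

We keep $X$ of finite type over the perfect field $\Bbbk$, and abbreviate
$\Omega^p := \Omega^p_{X/\Bbbk}$. First we recall the two objects in
Theorem \ref{thmB}, with the sign conventions of \cite{Ye4}.

The additive functors $\A(T,-)$ extend to $\Bbbk$-linear differential
operators between quasi-coherent sheaves, compatibly with components and
cofaces (\cite{HY1}; see also \cite[\S 2]{HY2}). Indeed, an operator of
order $\leq e$ carries a coherent subsheaf $\mcal{N}$ into a coherent
subsheaf $\mcal{N}'$, and $\m_x^{j+e} \mcal{N}_x$ into
$\m_x^j \mcal{N}'_x$, so it passes through the recursion (\ref{eq:def}).
The DGA $\mcal{A}^{\bdot}_X$ is the sum of the sheaves
$\mcal{A}^{p,q}_X := \sA^q(\Omega^p)$. Its coboundary on
$\mcal{A}^{p,q}_X$ is $\mrm{D} = \mrm{d} + (-1)^p \partial$, and the
product of $\alpha \otimes a \in \mcal{A}^{p,q}_X$ and
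$\beta \otimes b \in \mcal{A}^{p',q'}_X$ is
$(-1)^{qp'} (\alpha \wedge \beta) \otimes (a \cdot b)$.

The complex $\mcal{F}^{\bdot}_X$ has terms
$\mcal{F}^n_X = \bigoplus_p
\mcal{H}om_{\mcal{O}_X}(\Omega^p, \mcal{K}^{n+p}_X)$, and forms act on it
by $(\phi \cdot \alpha)(\beta) = \phi(\alpha \wedge \beta)$. Its
coboundary, constructed in \cite{Ye3}, is
$\mrm{D} = \mrm{D}' + \mrm{D}''$. Here
$\mrm{D}'' \phi = \delta \circ \phi$, and $\mrm{D}'$ is, up to sign, the
dual of $\mrm{d}$. It is a differential operator that preserves the
degree in $\mcal{K}^{\bdot}_X$ and anticommutes with $\mrm{D}''$. For
$\phi \in \mcal{F}^n_X$ one has, by \cite[Proposition 5.2]{Ye3},
\begin{equation} \label{eq:forms}
\mrm{D}'(\phi \cdot \alpha) =
\mrm{D}'(\phi) \cdot \alpha + (-1)^n \phi \cdot \mrm{d} \alpha .
\end{equation}

\begin{proof}[Proof of Theorem \textup{\ref{thmB}}]
Since the $\Omega^p$ are coherent, $\mcal{F}^{\bdot}_X$ is the direct sum
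of the sheaves
$\mcal{F}(x) := \mcal{H}om_{\mcal{O}_X}(\Omega^{\bdot}, \mcal{K}_X(x))$,
and $\mcal{F}(x)$ is concentrated at $x$. So Theorem \ref{thm:main}
applies to $(\mcal{F}^{\bdot}_X, \mrm{D}'')$. Let $h$, $\bd$ and $\rho$
be the operators attached to this complex.

Take $\phi \in \mcal{F}^n_X$, $\alpha \in \Omega^p$ and
$a \in \sA^q(\mcal{O}_X)$; after shrinking $X$ these are global sections.
Let $\lambda_\phi : \Omega^{\bdot} \to \mcal{F}^{\bdot}_X$ be the
$\mcal{O}_X$-linear map $\beta \mapsto \phi \cdot \beta$. For
$\omega \in \mcal{A}^{p,q}_X$ define
\[ \phi \cdot \omega := \rho(\lambda_\phi(\omega)),
\quad \text{so that} \quad
\phi \cdot (\alpha \otimes a) = (\phi \cdot \alpha) \cdot a . \]
Right multiplication by $\alpha$ is $\mcal{O}_X$-linear, preserves each
$\mcal{F}(x)$, commutes with $\mrm{D}''$, and has degree $p$. Hence it
commutes with $h$, and commutes with $\bd$ up to the sign $(-1)^p$.
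Therefore
\begin{equation} \label{eq:swap}
(\phi \cdot a) \cdot \alpha = (-1)^{pq} (\phi \cdot \alpha) \cdot a .
\end{equation}
The actions of forms and of adeles are each associative, so
(\ref{eq:swap}) shows that $\mcal{F}^{\bdot}_X$ is a graded right
$\mcal{A}^{\bdot}_X$-module. The Leibniz rule of Theorem \ref{thm:main},
applied to $\phi \cdot \alpha$ and $a$, gives
\[ \mrm{D}''(\phi \cdot \omega) = \mrm{D}''(\phi) \cdot \omega
+ (-1)^{n+p} \phi \cdot \partial \omega . \]

The operator $\mrm{D}'$ also preserves each $\mcal{F}(x)$, as there are
no nonzero maps between skyscraper sheaves at distinct points of equal
dimension. On adeles it acts componentwise and commutes with
$\partial^0$, hence with $h$. It has degree $1$ and anticommutes with
$\mrm{D}''$, so it commutes with $\bd$. Thus
$\mrm{D}' \rho = \rho \mrm{D}'$. Now (\ref{eq:forms}) is an equality
\[ \mrm{D}' \circ \lambda_\phi =
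\lambda_{\mrm{D}' \phi} + (-1)^n \lambda_\phi \circ \mrm{d} \]
of differential operators $\Omega^{\bdot} \to \mcal{F}^{\bdot}_X$.
Applying $\sA^q$ and composing with $\rho$ we obtain
\[ \mrm{D}'(\phi \cdot \omega) = \mrm{D}'(\phi) \cdot \omega
+ (-1)^n \phi \cdot \mrm{d} \omega . \]
The sum of the formulas for $\mrm{D}'$ and $\mrm{D}''$ is the Leibniz
rule for $\mrm{D}$.
\end{proof}

\begin{rem}
For $\phi \in \mcal{H}om_{\mcal{O}_X}(\Omega^p, \mcal{K}^{\bdot}_X)$,
equation (\ref{eq:swap}) reads
$(\phi \cdot a)(\alpha) = (-1)^{pq} \phi(\alpha) \cdot a$. This is how
the action on $\mcal{F}^{\bdot}_X$ is defined in \cite[\S 2]{Ye4}. By
Corollary \ref{cor:res} the two module structures agree. So the
applications to the cap product \cite[Corollary 0.3]{Ye4} and to the
Gauss--Bonnet formula \cite{HY2} hold unchanged for the action
constructed here.
\end{rem}

\end{document}
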